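\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sn}[1]{\left\|#1\right\|_{\mathfrak S_1}}
\newcommand{\Hn}[1]{\left\|#1\right\|_{\mathfrak S_2}}

\title{Semiclassical structure of Hartree-Fock ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Hartree-Fock minimizers in three dimensions satisfy the trace norm commutator bounds under which Benedikter, Porta and Schlein derived the time-dependent Hartree-Fock equation. The bounds have the optimal order, with no logarithmic loss. They hold for trapped gases with bounded or Coulomb interaction. They also hold for atoms and molecules with point nuclei, including neutral ones, uniformly in the positions of the nuclei. The main tool is a pointwise estimate on the spectral density, obtained from the Morawetz identity.
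\end{abstract}

\section{Introduction}

A Slater determinant of $N$ fermions is described by an orthogonal projection $\gamma$ of rank $N$ on $L^2(\R^3)$. In the mean-field regime the effective Planck constant is $\hbar=N^{-1/3}$. One says that $\gamma$ has a \emph{semiclassical structure} if
\begin{equation}\label{structure}
\tr\big|[e^{i\xi\cdot x},\gamma]\big|\le C\,N\hbar\,(1+|\xi|)\quad\text{for all }\xi\in\R^3,\qquad \tr\big|[\hbar\nabla,\gamma]\big|\le C\,N\hbar\,,
\end{equation}
with $C$ independent of $N$. These bounds are the quantum counterpart of the statement that the occupied region of phase space has finite perimeter. They are smaller by a factor $\hbar$ than the trivial ones.

Condition \eqref{structure} is the hypothesis on the initial datum in the derivation of the time-dependent Hartree-Fock equation by Benedikter, Porta and Schlein \cite{BPS}. Variants of it are used for the Coulomb interaction \cite{PRSS} and in the passage to the Vlasov equation \cite{BPSS}. The data that motivate these works are ground states of confined systems, for which \eqref{structure} was expected on the basis of Thomas-Fermi theory. The problem is to prove it for the actual minimizers of the Hartree-Fock energy.

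For non-interacting particles, \eqref{structure} was established by Fournais and Mikkelsen \cite{FM} for smooth potentials at non-critical energies. The harmonic trap can also be treated explicitly \cite{Benedikter}, and general restrictions on the regularity of projections are discussed in \cite{Lafleche}. The work closest to ours is that of C\'ardenas and Lafleche \cite{CL}. They prove commutator estimates in Schatten norms for potentials of class $C^{1,1/2}$. They apply them to minimizers of the Hartree energy, that is, without the exchange term, in a trap and with repulsive interactions as singular as Coulomb's. To our knowledge, \eqref{structure} has not been proved for Hartree-Fock minimizers, nor for the self-consistent ground states of atoms and molecules.

There are several obstacles. The mean-field operator is nonlocal and its potential has limited regularity. Nothing excludes critical points at the Fermi level. In a molecule the potential is singular at the nuclei. If the molecule is neutral, the Fermi level also lies close to the essential spectrum, and the local semiclassical parameter grows to order one in the outer shells.

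We prove \eqref{structure} both for trapped gases and for molecules. As in \cite{FM}, we combine a bound on the density of states in windows of width $\hbar$ with iterated commutators. Such a bound is usually deduced from a sharp Weyl law, see \cite{Mikkelsen}, and for smooth coefficients its pointwise form is a quasimode estimate \cite{KTZ}. Here we get it from the multiplier of Morawetz \cite{Morawetz,LinStrauss}, which in three dimensions produces the value of a function at a point. This requires only a Lipschitz potential and no non-criticality assumption, and it tolerates the exchange term. The resulting commutator estimate is local, so it can be rescaled around the nuclei as in the multiscale method of Ivrii and Sigal \cite{IS}.

Section~\ref{sec:results} contains the statements and their immediate consequences. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Results}\label{sec:results}

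\subsection{The Hartree-Fock energy}

Let $\gamma=\sum_{i=1}^N|u_i\rangle\langle u_i|$, with $u_i\in H^1(\R^3)$ orthonormal. We omit spin. The kernel $\gamma(x,y)$ and the density $\rho(x)=\gamma(x,x)$ satisfy
\begin{equation}\label{kernel}
|\gamma(x,y)|^2\le\rho(x)\,\rho(y)\,,\qquad\int_{\R^3}|\gamma(x,y)|^2\,dy=\rho(x)\,.
\end{equation}
We write $\gamma^\perp=1-\gamma$ and $B_r=B(0,r)$. The trace and Hilbert-Schmidt norms are $\Sn{\cdot}$ and $\Hn{\cdot}$, summed over components for vector operators. The operator norm and the $L^2$ norm are both written $\|\cdot\|$.

The Lieb-Thirring inequality \cite{LT} reads $\int\rho^{5/3}\le C\,T$ with $T=\tr(-\Delta\gamma)$. Splitting the convolution at a radius $s$ gives $\rho*|x|^{-1}\le C\,T^{3/5}s^{1/5}+N/s$. Hence
\begin{equation}\label{potential}
\sup_{\R^3}\ \rho*|x|^{-1}\le C\,T^{1/2}N^{1/6}.
\end{equation}

For an external potential $U$ and an even pair potential $W$, the Hartree-Fock energy and the mean-field operator are
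\begin{gather*}
\mathcal E(\gamma)=\tr\big((-\hbar^2\Delta+U)\gamma\big)+\frac12\iint W(x-y)\big(\rho(x)\rho(y)-|\gamma(x,y)|^2\big)\,dx\,dy\,,\\
H_\gamma=-\hbar^2\Delta+U+W*\rho-X_\gamma\,,
\end{gather*}
where the exchange operator $X_\gamma$ has kernel $W(x-y)\gamma(x,y)$. By \eqref{kernel} and the Cauchy-Schwarz inequality,
\begin{equation}\label{domination}
|\langle f,X_\gamma f\rangle|\le\langle f,(|W|*\rho)f\rangle\,.
\end{equation}

A \emph{minimizer} is a minimizer of $\mathcal E$ among projections of rank $N$. Its orbitals can be chosen to be eigenfunctions of $H_\gamma$ \cite{LS}. We denote by $\mu$ the largest of their eigenvalues and by $u$ a corresponding orbital. As in \cite{BLLS}, replace $u$ by a normalized function $v$ orthogonal to all the orbitals. This changes the energy by
\[
\langle v,H_\gamma v\rangle-\mu-\frac12\iint W(x-y)\,|u(x)v(y)-v(x)u(y)|^2\,dx\,dy\,,
\]
which must be nonnegative. Therefore
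\begin{equation}\label{aufbau}
H_\gamma\le\mu\ \text{ on }\operatorname{Ran}\gamma\,,\qquad H_\gamma\ge\mu-\|W_-\|_{L^\infty}\ \text{ on }\operatorname{Ran}\gamma^\perp.
\end{equation}

\subsection{Trapped gases}

\begin{theorem}[Trapped gases]\label{thm:trap}
Let $U\in W^{1,\infty}_{\rm loc}(\R^3)\cap H^2_{\rm loc}(\R^3)$ tend to $+\infty$ at infinity. Let $w=a\,|x|^{-1}+w_0$, where $a\ge0$ and $w_0$ is a real even $C^2$ function, bounded together with its first and second derivatives. Take $\hbar=N^{-1/3}$ and $W=w/N$. There is a constant $C$, depending only on $U$ and $w$, such that for every $N\ge1$ every minimizer $\gamma$ satisfies
\[
\Sn{[x,\gamma]}+\Sn{[\hbar\nabla,\gamma]}\le C\,N\hbar\,.
\]
\end{theorem}

Duhamel's formula gives, for a self-adjoint operator $D$,
\begin{equation}\label{duhamel}
\Sn{[e^{iD},\gamma]}\le\Sn{[D,\gamma]}.
\end{equation}
So Theorem~\ref{thm:trap} implies \eqref{structure}.

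\subsection{Atoms and molecules}

Consider $M$ nuclei of charges $Z_j>0$ at points $R_j\in\R^3$, and let $Z=\sum_jZ_j$. We take
\[
\hbar=1\,,\qquad U(x)=-\sum_{j=1}^M\frac{Z_j}{|x-R_j|}\,,\qquad W(x)=\frac1{|x|}\,.
\]
Minimizers exist for $N<Z+1$ \cite{LS}.

\begin{theorem}[Molecules]\label{thm:molecule}
Let $Q\ge1$, $Z\ge1$ and $Z/Q\le N\le Z+Q$. There is a constant $C$, depending only on $M$ and $Q$, such that every minimizer $\gamma$ satisfies
\[
\Sn{[e^{i\xi\cdot x},\gamma]}\le C\,\big(Z^{2/3}+Z^{1/3}|\xi|\big)\quad\text{for all }\xi\in\R^3,\qquad\Sn{[\nabla,\gamma]}\le C\,Z^{4/3}.
\]
\end{theorem}

In the Thomas-Fermi variable $Z^{1/3}x$, with effective Planck constant $Z^{-1/3}$, these inequalities are exactly \eqref{structure}. For atoms, Solovej \cite{Solovej} proved that a minimizer can exist only if $N\le Z+Q_0$, with a universal $Q_0$. Thus all atomic minimizers with $Z\ge1$ and $N\ge Z/2$ are covered, with a universal constant. The proof uses minimality only through \eqref{aufbau}, so it applies to every solution of the Hartree-Fock equations that occupies the $N$ lowest levels.

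\begin{remark}[Optimality]
The trace norm of a difference of two projections dominates the $L^1$ distance between their densities, in position and in momentum. This distance is at least $N$ if one projection is a translate of the other and three quarters of the mass lies in a set disjoint from its translate.

In Theorem~\ref{thm:trap}, most positions are $O(1)$ and most momenta are $O(\hbar^{-1})$, by \eqref{trapapriori} below. By \eqref{duhamel}, both norms are therefore at least $c\,N\hbar$.

In Theorem~\ref{thm:molecule}, let $Z$ be large. Most electrons lie within $O(Z^{-1/3})$ of the nuclei, by \eqref{densitydecay} and Lemma~\ref{lem:exterior}. Most momenta are $O(Z^{2/3})$, by \eqref{global}. Hence $\Sn{[\nabla,\gamma]}\ge c\,Z^{4/3}$, and the first bound is attained, up to a constant, for $|\xi|$ of order $Z^{2/3}$.
\end{remark}

\subsection{A local estimate}

Both theorems rest on a statement which involves the potential only in a ball. Let $0<h\le1$ and $A\ge1$. Let $\gamma$ be a finite rank projection with orbitals $u_i\in H^1(\R^3)$, and assume the following.
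\begin{description}
\item[(A1)] The function $w$ is real, even and $C^1$ away from $0$, with
\[
|w(z)|\le A\,(1+|z|^{-1})\,,\qquad|\nabla w(z)|\le A\,(1+|z|^{-2})\,.
\]
We denote by $X$ the operator with kernel $h^3w(x-y)\gamma(x,y)$. It is self-adjoint and, by Hardy's inequality, Hilbert-Schmidt.
\item[(A2)] $H$ is self-adjoint on $L^2(\R^3)$ and $V\in L^\infty(B_5)$ is real. Every $f$ in the domain of $H$ belongs to $H^2_{\rm loc}(B_5)$ and satisfies
\[
Hf=-h^2\Delta f+Vf-Xf\quad\text{in }B_5\,.
\]
\item[(A3)] $Hu_i=\lambda_iu_i$ with $\lambda_i\le0$, and $H\ge-Ah$ on $\operatorname{Ran}\gamma^\perp$.
\end{description}

\begin{theorem}[Local commutator bound]\label{thm:local}
Assume \textnormal{(A1)--(A3)}. Suppose that $V\ge-\Lambda$ in $B_5$ and that $\|V\|_{W^{1,\infty}(B_3)}+\|V\|_{H^2(B_3)}\le\Lambda$. Then for every $\chi\in C_c^\infty(B_1)$,
\[
\Sn{[\chi,\gamma]}+\Sn{[\chi\,h\nabla,\gamma]}\le C\,h^{-2},
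\]
where $C$ depends only on $A$, $\Lambda$ and bounds on finitely many derivatives of $\chi$.
\end{theorem}

Note that the constant does not depend on the rank of $\gamma$.

Suppose that $\chi$ is supported in $B_{1/2}$. Then $\chi\,e^{i\xi\cdot x}=\chi\,e^{i\xi\cdot g(x)}$ for a fixed $g\in C_c^\infty(B_1,\R^3)$ equal to $x$ on $B_{1/2}$. The Leibniz rule and \eqref{duhamel} give
\begin{equation}\label{localexp}
\Sn{[\chi\,e^{i\xi\cdot x},\gamma]}\le C\,(1+|\xi|)\,h^{-2}.
\end{equation}

\subsection{Mean-field dynamics}

Let $w\in L^1(\R^3)$ be real and even, with $\int(1+|q|^2)\,|\widehat w(q)|\,dq<\infty$, and let $\hbar=N^{-1/3}$. Given a projection $\gamma$ of rank $N$, let $\Psi_t$ solve
\[
i\hbar\,\partial_t\Psi_t=\Big(-\hbar^2\sum_{j}\Delta_j+\frac1N\sum_{j<k}w(x_j-x_k)\Big)\Psi_t\,,
\]
starting from the Slater determinant of $\gamma$. Let $\Gamma_t$ be its one-particle density matrix, normalized to trace $N$. Let $\gamma_t$ solve $i\hbar\,\partial_t\gamma_t=[H_{\gamma_t},\gamma_t]$, with $U=0$, $W=w/N$ and $\gamma_0=\gamma$. Theorem~2.1 of \cite{BPS} states that \eqref{structure} implies
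\begin{equation}\label{dynamics}
\Hn{\Gamma_t-\gamma_t}+N^{-1/2}\Sn{\Gamma_t-\gamma_t}\le K\exp\big(c\,e^{c|t|}\big)\,,
\end{equation}
with $K$ and $c$ independent of $N$ and $t$. Such a $w$ is admissible in Theorem~\ref{thm:trap}, so the hypothesis is satisfied by a gas released from its trap.

\begin{corollary}
Estimate \eqref{dynamics} holds whenever $\gamma$ is a Hartree-Fock minimizer with interaction $w/N$ in a trap $U$ as in Theorem~\ref{thm:trap}.
\end{corollary}

\section{Proofs of Theorems~\ref{thm:trap}, \ref{thm:molecule} and \ref{thm:local}}\label{sec:proofs}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the parameters allowed in the theorem being proved. For a real Lipschitz function $\eta$ we set
\[
T_\eta=\sum_i\|\nabla(\eta u_i)\|^2.
\]

\subsection{Proof of Theorem~\ref{thm:local}}

Let $p=-ih\nabla$.

\paragraph{Step 1. The density.}

\begin{lemma}\label{lem:energy}
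Assume \textnormal{(A1)--(A3)}. For every real Lipschitz function $\eta$ supported in $B_5$,
\begin{equation}\label{LE}
\frac{h^2}2\,T_\eta+\int(V-2A^2)\,\eta^2\rho\le h^2\int|\nabla\eta|^2\rho\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_i\Re\langle\eta^2u_i,Hu_i\rangle\le0$. After an integration by parts this reads
\[
h^2T_\eta+\int V\eta^2\rho\le h^2\int|\nabla\eta|^2\rho+\int\eta^2e\,,
\]
where
\[
e(x)=\sum_i\overline{u_i(x)}\,(Xu_i)(x)=h^3\int w(x-y)\,|\gamma(x,y)|^2\,dy\,.
\]
For fixed $y$, apply the hydrogen inequality $Ah^3|x-y|^{-1}\le-\frac12h^2\Delta_x+\frac12A^2h^4$ to the function $x\mapsto\eta(x)\gamma(x,y)$. Then integrate in $y$. By orthonormality we obtain $\int\eta^2e\le\frac12h^2T_\eta+2A^2\int\eta^2\rho$.
\end{proof}

For the minimizers of Theorems~\ref{thm:trap} and~\ref{thm:molecule}, the equation holds on all of $\R^3$ in the sense of forms. The same proof then gives \eqref{LE} for every bounded Lipschitz $\eta$.

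\begin{lemma}\label{lem:density}
Assume \textnormal{(A1)--(A3)} and $V\ge-\Lambda$ in $B_5$. Then $\rho\lesssim h^{-3}$ in $B_4$.
\end{lemma}

\begin{proof}
Fix $x_0\in B_4$ and let $m(s)=\int_{B(x_0,s)}\rho$. For $0<s<s'\le h$, take $\eta$ with values in $[0,1]$, equal to $1$ on $B(x_0,s)$ and to $0$ outside $B(x_0,s')$, with $|\nabla\eta|\le(s'-s)^{-1}$. By \eqref{LE},
\[
T_\eta\lesssim(s'-s)^{-2}m(s')\,.
\]
Bessel's inequality gives $\sum_i|\widehat{\eta u_i}(q)|^2\le(2\pi)^{-3}\|\eta\|^2$. Separating the frequencies below and above $K$, we find
\[
m(s)\le C\,K^3h^3+K^{-2}\,T_\eta\,.
\]
Choose for $K$ a large multiple of $(s'-s)^{-1}$. Then
\[
m(s)\le\tfrac1{16}\,m(s')+C\,h^3(s'-s)^{-3}.
\]
Iteration along the radii $h(1-2^{-n-1})$, $n\ge0$, gives $m(h/2)\lesssim1$.

Now take $s=h/4$ and $s'=h/2$, so that $T_\eta\lesssim h^{-2}$. The hydrogen inequality yields
\[
\int_{B(x_0,h/4)}\frac{\rho(y)}{|x-y|}\,dy\lesssim h^{-1}\quad\text{for all }x\,.
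\]
Let $x\in B(x_0,h/8)$. In the integral defining $e(x)$, use the first relation of \eqref{kernel} for $y\in B(x_0,h/4)$ and the second elsewhere. This gives $|e(x)|\lesssim h^2\rho(x)$. As in \cite{HO}, the equation then shows that
\[
h^2\Delta\rho\ge2V\rho-2e\ge-C_1\rho\quad\text{in }B(x_0,h/8)\,.
\]
So $\rho(x)\cosh(\sqrt{C_1}\,t/h)$ is subharmonic in $(x,t)\in B(x_0,h/8)\times\R$. The mean value inequality gives $\rho(x_0)\lesssim h^{-3}m(h/8)\lesssim h^{-3}$.
\end{proof}

\paragraph{Step 2. The exchange term.}

\begin{lemma}\label{lem:exchange}
Under the assumptions of Lemma~\ref{lem:density},
\[
\|\one_{B_3}X\|\lesssim h\,,\qquad\Hn{\one_{B_3}X}\lesssim h^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $x\in B_3$. By \eqref{kernel} and Lemma~\ref{lem:density}, splitting at $|x-y|=h$,
\[
\int|X(x,y)|^2\,dy\lesssim h^6\rho(x)\Big(h^{-3}\int_{|z|<h}w^2+h^{-2}\Big)\lesssim h\,.
\]
This is the second bound. For the first one, split at $|x-y|=h^{1/2}$. The short range part of the kernel is bounded by $C|w(x-y)|$, so its norm is $O(h)$ by Schur's test. The square of the Hilbert-Schmidt norm of the remainder is at most $Ch^6h^{-1}\int_{B_3}\rho\lesssim h^2$.
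\end{proof}

From now on all the assumptions of Theorem~\ref{thm:local} are in force. We use the interior estimate
\begin{equation}\label{interior}
\|p^\alpha f\|_{L^2(B_1)}\lesssim\|(p^2+\sigma)f\|_{L^2(B_2)}+\|f\|_{L^2(B_2)}\,,\qquad|\alpha|\le2\,,
\end{equation}
which holds uniformly in $\sigma\ge0$ and $h\le1$. Indeed, an integration by parts controls $pf$ on $B_{3/2}$, and Plancherel's theorem, applied to $f$ times a cutoff, controls the second derivatives.

\begin{lemma}\label{lem:occupied}
For $|\alpha|\le2$ we have $\Hn{\one_{B_1}p^\alpha\gamma}\lesssim h^{-3/2}$. Moreover, $\Hn{\one_{B_1}pX\gamma}\lesssim h^{1/2}$.
\end{lemma}

\begin{proof}
Apply \eqref{interior} to $u_i$ with $\sigma=-\lambda_i$, so that $(p^2+\sigma)u_i=Xu_i-Vu_i$. Summing the squares and using Lemmas~\ref{lem:density} and~\ref{lem:exchange} gives the first claim. In particular $\tau=\sum_i|pu_i|^2$ satisfies $\int_{B_1}\tau\lesssim h^{-3}$.

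For $x\in B_1$ we have $(pXu_i)(x)=\int(K_1+K_2+K_3)(x,y)\,u_i(y)\,dy$. Here
\[
K_1(x,y)=h^3w(x-y)\,p_x\gamma(x,y)\,,
\]
and $K_2$, $K_3$ are the restrictions of $-ih^4\gamma(x,y)\nabla w(x-y)$ to $|x-y|>h$ and $|x-y|\le h$ respectively.

We have $|p_x\gamma(x,y)|^2\le\tau(x)\rho(y)$ and $\int|p_x\gamma(x,y)|^2dy=\tau(x)$. The computation of Lemma~\ref{lem:exchange} therefore gives $\int|K_1|^2dy\lesssim h^4\tau(x)$. Next, $\int|K_2|^2dy\lesssim h^4\rho(x)\lesssim h$. These two terms are thus controlled by Bessel's inequality. For the last one, Minkowski's inequality gives
\[
\Big(\sum_i\Big|\int K_3\,u_i\,dy\Big|^2\Big)^{1/2}\le\int|K_3|\sqrt{\rho(y)}\,dy\lesssim h^4\,h^{-9/2}\int_{|z|<h}\frac{dz}{|z|^2}\lesssim h^{1/2}.
\]
It remains to integrate over $x\in B_1$.
\end{proof}

\paragraph{Step 3. The spectral density near the Fermi level.}

\begin{lemma}\label{lem:morawetz}
For $f$ in the domain of $H$ and $x_0\in B_2$,
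\[
h^3|f(x_0)|^2\lesssim\big(\|Hf\|+h\|f\|\big)\,\|f\|^{1/2}\big(\|Hf\|+\|f\|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $r=|x-x_0|$ and $\mathcal M=\partial_r+r^{-1}$. For $g\in C_c^\infty(B_3)$, integration by parts gives the Morawetz identities
\begin{gather*}
\Re\langle-\Delta g,\mathcal Mg\rangle=2\pi|g(x_0)|^2+\int\frac{|\nabla g|^2-|\partial_rg|^2}r\,,\\
\Re\langle Vg,\mathcal Mg\rangle=-\frac12\int(\partial_rV)\,|g|^2,\qquad\|\mathcal Mg\|=\|\partial_rg\|\,.
\end{gather*}
Consequently
\begin{equation}\label{mor}
2\pi h^3|g(x_0)|^2\le\|(p^2+V)g\|\,\|pg\|+C\,h\,\|g\|^2.
\end{equation}
By density, this holds for all $g\in H^2$ with compact support in $B_3$.

Put $n=\|f\|^{1/2}(\|Hf\|+\|f\|)^{1/2}$, so that $\|f\|\le n\le\|Hf\|+\|f\|$. Testing the equation in (A2) against $f$ times the square of a cutoff, and using Lemma~\ref{lem:exchange}, we get $\|pf\|_{L^2(B_{5/2})}\lesssim n$.

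Let $g=\zeta f$, where $\zeta$ is a smooth cutoff supported in $B(x_0,1/2)$ with $\zeta(x_0)=1$. Then $\|pg\|\lesssim n$ and
\[
(p^2+V)g=\zeta Hf+\zeta Xf-2h^2\nabla\zeta\cdot\nabla f-h^2f\Delta\zeta\,.
\]
Since $\|\one_{B_3}X\|\lesssim h$, the norm of the right side is $\lesssim\|Hf\|+h\|f\|$. We conclude by \eqref{mor}.
\end{proof}

Let $S_t=e^{-t|H|}$, so that $\|HS_t\|\le1/t$. By Lemma~\ref{lem:morawetz}, for $x_0\in B_2$ the squared norm of the linear form $f\mapsto(S_tf)(x_0)$ is $\lesssim h^{-3}(t^{-1}+h)(1+t^{-1})^{1/2}$. Hence, for $b\in L^2$ supported in $B_2$,
\begin{equation}\label{wegner}
\Hn{b\,S_t}^2\lesssim h^{-3}\,\|b\|_{L^2}^2\times\begin{cases}t^{-3/2}&\text{if }0<t\le1\,,\\ t^{-1}&\text{if }1/2\le t\le1/h\,.\end{cases}
\end{equation}
Now apply \eqref{interior}, with $\sigma=0$, to the images under $S_t$ of an orthonormal basis. Write $HS_t=S_{t/2}\,(HS_{t/2})$, and use \eqref{wegner} and Lemma~\ref{lem:exchange}. We obtain
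\begin{equation}\label{wegner2}
\Hn{\one_{B_1}p^\alpha S_t}^2\lesssim h^{-3}\,t^{-1}\qquad\text{for }|\alpha|\le2\,,\ 1\le t\le1/h\,.
\end{equation}

\paragraph{Step 4. The commutators.}

Let $D_0=\chi$ or $D_0=\chi p_j$. The adjoint of $D_0$ is a combination of operators of the same form. Since $[D_0,\gamma]=\gamma^\perp D_0\gamma-\gamma D_0\gamma^\perp$, it is enough to prove
\begin{equation}\label{goal}
\Sn{\gamma^\perp D_0\gamma}\lesssim h^{-2}.
\end{equation}

Put $H_0=p^2+V$, $D_1=h^{-1}[H_0,D_0]$ and $D_2=h^{-1}[H_0,D_1]$. A direct computation gives
\[
D_1=\sum_{|\alpha|\le2}a_\alpha p^\alpha+b\,.
\]
The $a_\alpha\in C_c^\infty(B_1)$ are bounded, with their derivatives, uniformly in $h$. The function $b$ is $0$ or $i\chi\,\partial_jV$, so it is bounded in $L^\infty\cap H^1$. To compute $D_2$ we use
\[
[V,p_ip_j]=ih\,\big((\partial_iV)\,p_j+p_i\,(\partial_jV)\big)\,,\qquad[p^2,b]=-ih\,\big(p\cdot(\nabla b)+(\nabla b)\cdot p\big)\,.
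\]
Thus, as a form on $H^2(B_2)$, $D_2$ is a finite sum of terms $p^\beta c\,p^\alpha$ with $c$ supported in $B_1$, of two kinds:
\begin{itemize}
\item $c$ is bounded in $L^\infty$ and $|\alpha|,|\beta|\le2$;
\item $c$ is bounded in $L^2$ and $|\alpha|+|\beta|=1$.
\end{itemize}

We follow the semigroup method for Sylvester's equation \cite{BR}. For $0\le t\le1/h$, let
\[
E_t=e^{-tH}\gamma^\perp,\qquad F_t=e^{tH}\gamma\,,\qquad D_j(t)=E_tD_jF_t\,.
\]
By (A3), $F_t=S_t\gamma$, and $E_t$ is $S_t$ times an operator of norm at most $e^{2A}$. The map $t\mapsto D_0(t)$ is continuous in trace norm, because $\gamma$ has finite rank, and $D_0(0)=\gamma^\perp D_0\gamma$.

For $t>0$, the ranges of $E_t$ and $F_t$ lie in the domain of every power of $H$. So (A2) gives, for $j=0,1$,
\begin{equation}\label{derivative}
\frac{d}{dt}D_j(t)=-h\,D_{j+1}(t)+E_tXD_jF_t-E_tD_jXF_t\,.
\end{equation}
Derivatives standing next to $E_t$ may be moved onto it by taking adjoints. We estimate each trace norm by a product of two Hilbert-Schmidt norms.

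\emph{Times $0<t\le1$.} We take $j=0$ and keep all derivatives on the side of $\gamma$. By \eqref{wegner} and Lemmas~\ref{lem:exchange} and~\ref{lem:occupied},
\begin{align*}
\Sn{\tfrac{d}{dt}D_0(t)}&\lesssim\Hn{\one_{B_1}E_t}\big(h\Hn{D_1\gamma}+\Hn{D_0X\gamma}\big)+\Hn{X\one_{B_1}}\Hn{D_0\gamma}\\
&\lesssim h^{-2}\,t^{-3/4}.
\end{align*}
This is integrable at $0$, so $\Sn{D_0(0)-D_0(1)}\lesssim h^{-2}$.

\emph{Times $1\le t\le1/h$.} By \eqref{wegner} and \eqref{wegner2},
\begin{equation}\label{Dj}
\Sn{D_j(t)}\lesssim h^{-3}\,t^{-1},\qquad j=0,1,2\,.
\end{equation}
For a term of $D_2$ of the second kind, we have put the $L^2$ coefficient on the side which carries no derivative. The last two terms of \eqref{derivative} have trace norm at most
\[
C\,\Hn{\one_{B_1}X}\big(\Hn{D_jF_t}+\Hn{D_j^*E_t}\big)\lesssim h^{-1}t^{-1/2},
\]
and the integral of this bound over $[1,1/h]$ is $O(h^{-3/2})$.

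Integrate \eqref{derivative} with $j=1$ from $t$ to $1/h$. By \eqref{Dj},
\[
\Sn{D_1(t)}\lesssim h^{-2}\Big(1+\log\frac1{ht}\Big)\,.
\]
Then integrate \eqref{derivative} with $j=0$:
\[
\Sn{D_0(1)}\lesssim\Sn{D_0(1/h)}+h^{-3/2}+h^{-1}\int_1^{1/h}\Big(1+\log\frac1{ht}\Big)\,dt\lesssim h^{-2}.
\]
This proves \eqref{goal} and Theorem~\ref{thm:local}.\qed

\medskip
In regions which contain few particles we shall use cruder bounds. An operator of rank at most $N$ satisfies $\Sn{\cdot}\le\sqrt N\Hn{\cdot}$. Hence, for a function $f$ and a bounded real Lipschitz function $\eta$,
\begin{equation}\label{crude}
\Sn{[f,\gamma]}^2\le4N\int|f|^2\rho\,,\qquad\Sn{[\eta\nabla,\gamma]}^2\le C\,N\Big(T_\eta+\int|\nabla\eta|^2\rho\Big)\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:trap}}

We may assume $U\ge0$. Take as a trial state the projection on the $N$ lowest Dirichlet eigenfunctions of the unit cube. By \eqref{potential}, its energy is $O(N)$. By \eqref{kernel}, the interaction energy of any state is at least $-N\|w_0\|_{L^\infty}/2$. So a minimizer satisfies
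\begin{equation}\label{trapapriori}
\hbar^2\tr(-\Delta\gamma)+\int U\rho\lesssim N\,.
\end{equation}
By \eqref{potential} and \eqref{domination}, $H_\gamma$ differs from $-\hbar^2\Delta+U$ by an operator of norm $O(1)$. In particular $\mu\ge-C$. The span of the $N+1$ lowest eigenfunctions of the cube contains a unit vector orthogonal to $\operatorname{Ran}\gamma$, so \eqref{aufbau} gives $\mu\le C$.

Let $H=H_\gamma-\mu$, $h=\hbar$ and $V=U+N^{-1}w*\rho-\mu$. Then $V\ge U-C$. By \eqref{aufbau}, assumptions (A1)--(A3) hold around every point of $\R^3$, with a constant $A$ depending only on $w$. Lemma~\ref{lem:density} gives $\rho\lesssim N$ everywhere.

The function $N^{-1}\rho*|x|^{-1}$ is therefore bounded and has a bounded Laplacian. By elliptic regularity \cite{GT}, $V$ is bounded in $W^{1,\infty}\cap H^2$ on every fixed ball, uniformly in $N$.

Choose $R$, independent of $N$, such that $V\ge2A^2+1$ outside $B_R$. Let $\theta$ be smooth, with $\theta=0$ on $B_R$ and $\theta=1$ outside $B_{R+1}$. The function $1-\theta$ is a finite sum of smooth functions supported in unit balls. Theorem~\ref{thm:local} yields
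\[
\Sn{[(1-\theta)x,\gamma]}+\Sn{[(1-\theta)\hbar\nabla,\gamma]}\lesssim\hbar^{-2}=N\hbar\,.
\]
Next, apply \eqref{LE} with $\eta=\theta$, and with $\eta=\theta\min\{|x|,n\}$, letting $n\to\infty$. The gradients of these functions are uniformly bounded, so
\[
\hbar^2T_\theta+\int\theta^2|x|^2\rho\lesssim\hbar^2N\,.
\]
By \eqref{crude}, $\Sn{[\theta x,\gamma]}+\Sn{[\theta\hbar\nabla,\gamma]}\lesssim N\hbar$. The theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:molecule}}

Since $W\ge0$, \eqref{aufbau} gives $H_\gamma\ge\mu$ on $\operatorname{Ran}\gamma^\perp$. The essential spectrum of $H_\gamma$ is $[0,\infty)$, so $\mu\le0$. Set
\[
d(x)=\min_j|x-R_j|\,,\qquad\psi=\mu-U-\rho*|x|^{-1}.
\]
Then $H_\gamma-\mu=-\Delta-\psi-X_\gamma$ and $\psi\le Z/d$. Away from the nuclei, $\Delta\psi=4\pi\rho$. Inequality \eqref{LE}, with $h=A=1$, reads
\begin{equation}\label{LEmol}
\frac12\,T_\eta\le\int\big((\psi+2)\,\eta^2+|\nabla\eta|^2\big)\,\rho\,.
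\end{equation}

\paragraph{Step 1. Global bounds.}

By \eqref{domination}, $H_\gamma\ge-\Delta+U\ge-Z^2/4$. Sum the first inequality over the orbitals and use \eqref{potential}. With $T=\tr(-\Delta\gamma)$, this gives
\[
T+N|\mu|\le-\int U\rho\lesssim Z\,T^{1/2}N^{1/6}.
\]
Since $N$ is comparable to $Z$, we deduce
\begin{equation}\label{global}
T\lesssim Z^{7/3},\qquad|\mu|+\sup\rho*|x|^{-1}+\|X_\gamma\|\lesssim Z^{4/3},\qquad|\psi|\lesssim\frac Zd+Z^{4/3}.
\end{equation}

For $f\in\operatorname{Ran}\gamma$ we have $\|H_\gamma f\|\le Z^2\|f\|/4$. Hardy's inequality then gives $\|\Delta f\|\le2Z\|\nabla f\|+CZ^2\|f\|$, and so $\|\Delta f\|\lesssim Z^2\|f\|$. Therefore
\[
\|f\|_{L^\infty}^2\lesssim\|\Delta f\|^{3/2}\|f\|^{1/2}\lesssim Z^3\|f\|^2.
\]
Now $\rho(x)$ is the supremum of $|f(x)|^2$ over unit vectors $f\in\operatorname{Ran}\gamma$. Hence
\begin{equation}\label{sup}
\rho\lesssim Z^3.
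\end{equation}

\paragraph{Step 2. Rescaling.}

Let $y\in\R^3$ and $k,\ell>0$ satisfy
\begin{equation}\label{scales}
5\ell<d(y)\,,\qquad k\ell\ge1\,,\qquad k\ell^2\le1\,,\qquad\psi\le\Lambda k^2\ \text{ in }B(y,5\ell)\,.
\end{equation}
Make the unitary change of variables $x=y+\ell z$, and denote the transformed projection and density by $\tilde\gamma$ and $\tilde\rho$. The operator $H=k^{-2}(H_\gamma-\mu)$ satisfies (A1)--(A3) with $A=1$ and
\[
h=\frac1{k\ell}\,,\qquad w(z)=\frac{k\ell^2}{|z|}\,,\qquad V(z)=-\frac{\psi(y+\ell z)}{k^2}\ge-\Lambda\,.
\]
Moreover $-\Delta V=4\pi\,k\ell^2\,h^3\tilde\rho$ in $B_5$. By Lemma~\ref{lem:density}, with constants depending only on $\Lambda$,
\begin{equation}\label{rescaled}
\rho\lesssim k^3\ \text{ in }B(y,4\ell)\,,\qquad|\Delta V|\lesssim1\ \text{ in }B_4\,.
\end{equation}
Harnack's inequality for $V+\Lambda$ and the interior $W^{2,q}$ estimates \cite{GT} then give
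\begin{equation}\label{harnack}
\|V\|_{W^{1,\infty}(B_3)}+\|V\|_{H^2(B_3)}\lesssim1+\inf_{B_3}\,(V+\Lambda)\,.
\end{equation}

\paragraph{Step 3. Screening.}

The next bound is of Sommerfeld type. Bounds of this kind are known in Thomas-Fermi theory \cite{BL}, and for Hartree-Fock atoms with sharp constants \cite{Solovej}. We give a direct proof of the version that we need.

\begin{lemma}\label{lem:screening}
There is a universal constant $C$ such that $\psi\le C\min\{d,1\}^{-4}$.
\end{lemma}

\begin{proof}
Fix $x_0$ with $d(x_0)>0$ and let $s_0=\frac12\min\{d(x_0),1\}$. Suppose that the maximum of $(s_0-|x-x_0|)^4\,\psi(x)$ over the closed ball $\overline{B(x_0,s_0)}$ equals $L^4$, with $L\ge100$, and is attained at $y$. It suffices to bound $L$ by a universal constant.

Put $s=s_0-|y-x_0|$, $k=\psi(y)^{1/2}=L^2/s^2$ and $\ell=k^{-1/2}=s/L$. By maximality,
\[
\psi\le(1-5/L)^{-4}k^2\quad\text{in }B(y,5\ell)\,.
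\]
So \eqref{scales} holds with $\Lambda=2$. We have $k\ell^2=1$, $h=\ell\le1/L$, $V(0)=-1$ and $V\ge-1-C/L$ in $B_5$. Green's formula gives
\begin{equation}\label{few}
\frac{h^3}2\int_{B_1}\tilde\rho\le h^3\int_{B_2}\Big(\frac1{|z|}-\frac12\Big)\tilde\rho=V(0)-\frac1{|\partial B_2|}\int_{\partial B_2}V\le\frac CL\,.
\end{equation}

On the other hand, \eqref{harnack} shows that $V$ is uniformly Lipschitz in $B_3$. Thus $V\le-1/2$ in $B_c$, for a universal $c\in(0,1)$. Fix a real $\eta\in C_c^\infty(B_c)$ with $\|\eta\|=1$, and let $f_q=\eta\,e^{iq\cdot z/h}$. For $|q|\le1/2$ and $L$ large, Lemma~\ref{lem:exchange} gives
\[
\langle f_q,Hf_q\rangle\le\tfrac14-\tfrac12+Ch\le-\tfrac18\,,\qquad\|Hf_q\|\le C\,.
\]
Since $H\ge0$ on $\operatorname{Ran}\tilde\gamma^\perp$, we also have
\[
\langle f_q,Hf_q\rangle\ge\langle\tilde\gamma f_q,Hf_q\rangle\ge-C\|\tilde\gamma f_q\|\,.
\]
So $\|\tilde\gamma f_q\|$ is bounded below by a universal positive constant for $|q|\le1/2$. By Plancherel's theorem,
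\[
(2\pi h)^3\int\eta^2\tilde\rho=\int_{\R^3}\|\tilde\gamma f_q\|^2\,dq\ge c'>0\,.
\]
This contradicts \eqref{few} if $L$ exceeds a universal constant.
\end{proof}

Let $r=\min\{d(y),1\}$ and take $\ell=r/10$, $k=10/r^2$ in Step~2. Then \eqref{rescaled} gives
\begin{equation}\label{densitydecay}
\rho\lesssim\min\{d,1\}^{-6}.
\end{equation}

\paragraph{Step 4. The outer region.}

Fix a smooth function $\theta$ with values in $[0,1]$, equal to $0$ on $B_1$ and to $1$ outside $B_2$. Let
\[
\eta_r(x)=\prod_{j=1}^M\theta\Big(\frac{x-R_j}r\Big)\,.
\]
Then $\eta_r=0$ where $d\le r$, $\eta_r=1$ where $d\ge2r$, and $|\partial^\alpha\eta_r|\lesssim r^{-|\alpha|}$.

\begin{lemma}\label{lem:exterior}
For $\eta=\eta_1$ we have $T_\eta+\int\big(\eta^2+|\nabla\eta|^2\big)\rho\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{densitydecay}, $\int|\nabla\eta|^2\rho\lesssim1$. Choose $K\in[3,4]$ with $K\ne-\mu$, and let $v=(\psi+K)_+$. By Kato's inequality,
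\[
\Delta v\ge4\pi\rho\,\one_{\{\psi>-K\}}
\]
away from the nuclei. Test this against $\eta\,\zeta_R$, where $\zeta_R(x)=1-\theta(x/R)$ and $R$ is large:
\[
4\pi\int_{\{\psi>-K\}}\eta\,\zeta_R\,\rho\le\int v\,\Delta\eta+\int v\,\Delta\zeta_R\,.
\]
The first term on the right is $O(1)$ by Lemma~\ref{lem:screening}. For the second, note that $\psi\to\mu$ at infinity. If $\mu+K<0$, the term vanishes for large $R$. If $\mu+K>0$, it equals
\[
\int(\psi+K)\,\Delta\zeta_R=4\pi\Big(\int\zeta_R\,\rho-Z\Big)\le4\pi\,(N-Z)\le4\pi Q\,.
\]
Letting $R\to\infty$, we get $\int_{\{\psi>-K\}}\eta\rho\lesssim1$.

We have $\psi+2\le-1$ on $\{\psi\le-K\}$, and $\psi+2\lesssim1$ on the support of $\eta$. So \eqref{LEmol} gives
\[
\frac12\,T_\eta+\int_{\{\psi\le-K\}}\eta^2\rho\lesssim\int_{\{\psi>-K\}}\eta^2\rho+\int|\nabla\eta|^2\rho\lesssim1\,.\qedhere
\]
\end{proof}

\paragraph{Step 5. Summation over the scales.}

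Let $r_0=2^{-n}$, with $n$ an integer such that $\frac12Z^{-4/3}<r_0\le Z^{-4/3}$. We write
\[
1=\eta_1+(1-\eta_{r_0})+\sum_{r}(\eta_r-\eta_{2r})\,,
\]
where $r$ runs over $2^{-1},\dots,2^{-n}$. We insert this partition in front of $e^{i\xi\cdot x}$ and of $\nabla$.

\emph{The outer region.} By Lemma~\ref{lem:exterior} and \eqref{crude}, $\eta_1$ contributes $O(Z^{1/2})$ to both commutators.

\emph{The cores.} Let $\eta=1-\eta_{r_0}$. By \eqref{sup} and $\psi\le Z/d$,
\[
\int\eta^2\rho\lesssim Z^{-1},\qquad\int|\nabla\eta|^2\rho\lesssim Z^{5/3},\qquad\int\psi_+\,\eta^2\rho\lesssim Z^{4/3}.
\]
So $T_\eta\lesssim Z^{5/3}$ by \eqref{LEmol}. By \eqref{crude}, the cores contribute $O(1)$ to the first commutator and $O(Z^{4/3})$ to the second.

\emph{The intermediate scales.} The function $\eta_r-\eta_{2r}$ is supported in $\{r\le d\le4r\}$. Put $\ell=r/10$. We decompose $\eta_r-\eta_{2r}$ into $O(1)$ real functions $\chi$, each supported in a ball $B(y,\ell/2)$ with $r\le d(y)\le4r$, and with $|\partial^\alpha\chi|\lesssim\ell^{-|\alpha|}$. Let $k=10\,k_r$, where
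\[
k_r=\begin{cases}r^{-2}&\text{if }Z^{-1/3}<r\le1\,,\\ (Z/r)^{1/2}&\text{if }Z^{-1}<r\le Z^{-1/3},\\ r^{-1}&\text{if }r\le Z^{-1}.\end{cases}
\]
By Lemma~\ref{lem:screening} and $\psi\le Z/d$, \eqref{scales} holds with $\Lambda\lesssim1$, and $h=(k_rr)^{-1}$. We distinguish two cases.

Suppose first that $r\le Z^{-1/3}$ or that $\inf_{B_3}V\le3$. If $r\le Z^{-1/3}$, then $|V|\lesssim1$ by \eqref{global}. So in both situations the right side of \eqref{harnack} is $O(1)$, and Theorem~\ref{thm:local} applies. Together with \eqref{localexp} it gives, in the original variables,
\[
\Sn{[\chi\,e^{i\xi\cdot x},\gamma]}\lesssim(1+r|\xi|)\,(k_rr)^2,\qquad\Sn{[\chi\nabla,\gamma]}\lesssim k_r\,(k_rr)^2.
\]
Summing over the dyadic values of $r$, we find
\[
\sum_r(k_rr)^2\lesssim Z^{2/3},\qquad\sum_rr\,(k_rr)^2\lesssim Z^{1/3},\qquad\sum_rk_r\,(k_rr)^2\lesssim Z^{4/3}.
\]
Indeed, on $r>Z^{-1}$ each sum is geometric, with its largest terms at $r\approx Z^{-1/3}$. The scales $r\le Z^{-1}$ add $O(1+\log Z)$, $O(Z^{-1})$ and $O(1/r_0)$ respectively.

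Suppose next that $r>Z^{-1/3}$ and $V>3$ in $B_3$. Then $h=r$. For cutoffs $\eta$ supported in $B_3$, \eqref{LE} becomes, in the rescaled variables,
\[
\frac{h^2}2\,T_\eta+\int\eta^2\tilde\rho\le h^2\int|\nabla\eta|^2\tilde\rho\,.
\]
Start from $\int_{B_3}\tilde\rho\lesssim h^{-3}$ and apply this with three nested cutoffs. We get $\int_{B_1}\tilde\rho\lesssim h^3$. A fourth application, with the rescaled function $\chi$, bounds its kinetic term by $Ch^3$. In the original variables this means
\[
T_\chi+\int\big(\chi^2+|\nabla\chi|^2\big)\rho\lesssim\ell^{-2}h^3\lesssim r\,.
\]
By \eqref{crude}, these balls contribute at most $C\sqrt N\,\sum_rr^{1/2}\lesssim Z^{1/2}$ to both commutators.

Adding all the contributions proves Theorem~\ref{thm:molecule}.\qed

\subsection*{Concluding remarks}

No gap at the Fermi level and no assumption on the classical flow enter the argument. The Fermi level may be highly degenerate, as it is in an isotropic harmonic trap. The dimension matters, since the point value in the Morawetz identity appears only in $\R^3$.

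Our results concern minimizers, and not their evolution. For the Coulomb interaction, the derivation in \cite{PRSS} assumes stronger, local commutator bounds along the Hartree-Fock flow, which we have not studied. Nor have we tracked the dependence of the constants on the number of nuclei. Finally, the proof relies on the one-body self-consistent equation. It does not decide whether the one-particle density matrix of the true many-body ground state satisfies \eqref{structure}.

\end{document}
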